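\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Iim}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{$L^p$ regularity of the Kohn Laplacian on quadrics of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in each degree, the quadric CR submanifolds on which the Kohn Laplacian satisfies the Calder\'on--Zygmund inequality. The inequality holds either for all $1<p<\infty$ or only for $p=2$. The first case occurs exactly when a family of Hermitian forms built from the Levi form can be diagonalized, up to constants, by finitely many bases. We obtain the same kind of criterion for the Riesz transform of $\dbar_b$. We finish with a counterexample in codimension two and a necessary condition on general CR submanifolds.
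\end{abstract}
\subjclass{Primary 32W10, Secondary 32V20, 42B20, 43A80}
\maketitle

\section{Introduction}
Let $\Phi:\C^n\times\C^n\to\C^m$ be a Hermitian map, $n\ge2$, and let
\[
M=\{(z,w)\in\C^n\times\C^m:\Iim w=\Phi(z,z)\}.
\]
These quadrics are the local models for generic CR submanifolds of codimension $m$. In the coordinates $(z,t)$, $t=\Rre w$, the quadric is a group with product
\[
(z,t)(z',t')=(z+z',\,t+t'+2\Iim\Phi(z,z')).
\]
The CR vector fields $\bar L_j=\partial_{\bar z_j}-i\Phi(z,e_j)\cdot\nabla_t$ are left invariant, and $\dbar_b=\sum d\bar z_j\wedge\bar L_j$. We use Lebesgue measure and declare the $d\bar z_j$ orthonormal. The Kohn Laplacian is $\Box_b=\dbar_b\dbar_b^*+\dbar_b^*\dbar_b$, and its relative inverse is the complex Green operator. Two questions arise:
\begin{enumerate}
\item when is $\Box_b$ solvable or hypoelliptic, and
\item when does the Green operator satisfy $L^p$ estimates?
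\end{enumerate}

For $\lambda\in\R^m$, define the Hermitian matrix $A_\lambda$ by $\lambda\cdot\Phi(z,z')=\langle A_\lambda z,z'\rangle$, and let $\mu_1(\lambda)\le\dots\le\mu_n(\lambda)$ be its eigenvalues. Peloso and Ricci \cite{PR} answered Question 1 in terms of the signs of the $\mu_j$. In particular, $\Box_b$ is injective on square-integrable $(0,q)$-forms unless $\mu_q(\lambda)<0<\mu_{q+1}(\lambda)$ for some $\lambda$.

For Question 2, one cannot expect to control all second derivatives, since this already fails in $L^2$. The two that belong to the complex are always controlled in $L^2$, by orthogonality. We therefore ask whether the Calder\'on--Zygmund inequality
\begin{equation}\label{CZ}
\|\dbar_b\dbar_b^*u\|_p+\|\dbar_b^*\dbar_bu\|_p\le C\|\Box_bu\|_p
\end{equation}
holds for all smooth, compactly supported $(0,q)$-forms $u$. It is trivial for $q=0$ and $q=n$.

Estimates in $L^p$ for second derivatives of the Green operator are known under each of these hypotheses:
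\begin{enumerate}
\item condition $Y(q)$, that is, $\mu_q(\lambda)>0$ or $\mu_{q+1}(\lambda)<0$ for each $\lambda\ne0$ \cite{FS,RoS};
\item the $A_\lambda$ are simultaneously diagonalizable, by the flag kernel theory of Nagel, Ricci and Stein \cite{NRS};
\item $A_\lambda$ is invertible for all $\lambda\neq0$, by work of Boggess and Raich \cite{BR4}.
\end{enumerate}
Boggess and Raich have also found integral formulas for the Green operator of every quadric \cite{BR1} and have studied special quadrics in detail, for instance in \cite{BR13}. The difficulty in general is that the eigenvectors of $A_\lambda$ may turn while the eigenvalues degenerate.

We decide \eqref{CZ} for every quadric, every degree and every $1<p<\infty$. We write $a\les b$ if $a\le Cb$ with $C$ independent of the parameters in question, and $a\approx b$ if also $b\les a$. For a matrix $Q$ we put $Q(z)=\langle Qz,z\rangle$, and $|A|=(A^2)^{1/2}$ for Hermitian $A$.

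\begin{definition}\label{def}
A family $\F$ of positive definite matrices is \emph{finitely diagonalizable} if there are a finite set of bases of $\C^n$ and a constant $C$ with the following property. For each $Q\in\F$, one of the bases $(e_j)$ satisfies
\begin{equation}\label{diag}
C^{-1}\sum|z_j|^2Q(e_j)\le Q\Big(\sum z_je_j\Big)\le C\sum|z_j|^2Q(e_j),\qquad z\in\C^n.
\end{equation}
\end{definition}

Set $\kappa_q=\max(|\mu_q|,|\mu_{q+1}|)$ and
\[
\F_q=\{|A_\lambda|+rI:\lambda\in\R^m,\ r>\kappa_q(\lambda)\},\qquad
\F_q'=\{|A_\lambda|+rI:\lambda\in\R^m,\ r>|\mu_{q+1}(\lambda)|\}.
\]

\begin{theorem}\label{main1}
Let $M$ be a quadric and $1\le q\le n-1$. If $\F_q$ is finitely diagonalizable, then \eqref{CZ} holds for every $1<p<\infty$. Otherwise it fails for every $p\in(1,\infty)$, $p\ne2$.

If $\Box_b$ is injective in degree $q$, the same alternative governs the $L^p$ boundedness of the Hodge projections $\dbar_b\dbar_b^*\Box_b^{-1}$ and $\dbar_b^*\dbar_b\Box_b^{-1}$.
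\end{theorem}

The first order analogue concerns the Riesz transform $\dbar_b\Box_b^{-1/2}$, which is defined to be zero on $\ker\Box_b$.

\begin{theorem}\label{main2}
Let $0\le q\le n-1$. If $\F'_q$ is finitely diagonalizable, then $\dbar_b\Box_b^{-1/2}$ is bounded on $(0,q)$-forms in $L^p$ for every $1<p<\infty$. Otherwise it is bounded for no $p\in(1,\infty)$, $p\ne2$.
\end{theorem}

The criterion can be checked in concrete cases.

\begin{theorem}\label{examples}
Let $1\le q\le n-1$ and $p\in(1,\infty)$, $p\ne2$.
\begin{enumerate}
\item Inequality \eqref{CZ} holds if the $A_\lambda$ are diagonal in a common orthonormal basis. It also holds if $\kappa_q(\lambda)\neq0$ whenever $A_\lambda\ne0$. In particular it holds for every quadric with $n=2$, and for a generic quadric with $m\le4$.
\item It fails if $\ker A_\lambda$ takes infinitely many values on the set $\{\kappa_q=0\}$. For $n\ge3$ and $m\ge6$ this happens for a nonempty open set of quadrics.
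\item It fails in degree $3$ on a Levi nondegenerate quadric of codimension two in $\C^8$ on which $\Box_b$ is injective in that degree.
\end{enumerate}
\end{theorem}

Our last result concerns submanifolds that are not quadrics. At a point $x$, the Levi form and the metric determine a family $\F_q(x)$ as above.

\begin{theorem}\label{curved}
Let $M\subset\C^{n+m}$ be a smooth generic submanifold of codimension $m$, with a smooth Hermitian metric and volume form. Let $1\le q\le n-1$ and $p\in(1,\infty)$, $p\ne2$. Suppose that
$\|\dbar_b\dbar_b^*u\|_p\les\|\Box_bu\|_p+\|u\|_p$
for all smooth $(0,q)$-forms supported near $x$. Then $\F_q(x)$ is finitely diagonalizable.
\end{theorem}

\begin{remark}
We do not claim a converse to Theorem \ref{curved}. In the example of Theorem \ref{examples}(3) the Szeg\H o projection vanishes, so the obstruction lies in the Green operator itself.
\end{remark}

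Section \ref{s:heat} contains estimates for the heat kernel that are uniform under the anisotropic scaling attached to $|A_\lambda|+1/s$. In Section \ref{s:suff} we sum them by the method of Duoandikoetxea and Rubio de Francia \cite{DR}, using strong maximal functions of the kind studied in \cite{Ch,RiS}. Section \ref{s:nec} proves the negative statements. It rests on an alternative for semialgebraic families of ellipsoids and on Fefferman's use of Besicovitch sets \cite{Fe}. Theorems \ref{examples} and \ref{curved} are proved in Section \ref{s:ex}, and three quoted results are stated in the Appendix.

\section{Uniform estimates on the heat kernel}\label{s:heat}
The Fourier transform in $t$ turns $\dbar_b$, $\dbar_b^*$, $\Box_b$ into operators $\dbar_\lambda$, $\dbar_\lambda^*$, $\Box_\lambda$ on $\C^n$. In this section we fix $A=A_\lambda$, drop the subscript, and use unitary coordinates in which $A$ is diagonal. Then
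\[
\bar L_j=\partial_{\bar z_j}+\mu_jz_j,\qquad \bar L_j^*=-\partial_{z_j}+\mu_j\bar z_j,\qquad[\bar L_j,\bar L_j^*]=2\mu_j.
\]
Put $d_j=d\bar z_j\wedge\bar L_j$ and $\Box_j=d_jd_j^*+d_j^*d_j$. We have $\Box=\sum\Box_j$, and each $\Box_j$ commutes with all $d_i$ and $d_i^*$. On the coefficient of $d\bar z_J$, the operator $\Box_j$ equals $\bar L_j\bar L_j^*$ if $j\in J$ and $\bar L_j^*\bar L_j$ if $j\notin J$.

If $\mu_j\ne0$, the spectrum of $\Box_j$ lies in $2|\mu_j|\{0,1,2,\dots\}$. Forms in its kernel contain $d\bar z_j$ in every term if $\mu_j<0$, and in no term if $\mu_j>0$. They are annihilated by $d_j$ and $d_j^*$.

From now on $d$ denotes $\dbar$ or $\dbar^*$, and
\[
D_s=s^{1/2}\,d\,e^{-s\Box},\qquad s>0.
\]
On $(0,q)$-forms we set $\gamma=|\mu_{q+1}|$ if $d=\dbar$, and $\gamma=|\mu_q|$ if $d=\dbar^*$. The adjoint of $D_s$ is an operator of the same kind, and $\|D_s\|\le1$ on $L^2$.

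\subsection{Estimates in $L^2$}
For $v\in\C^n$, let $X_v$ be the real left invariant vector field equal to $v$ at the origin. On the Fourier side, $X_v=\sum(\bar v_j\bar L_j-v_j\bar L_j^*)$. For a complex subspace $V$, let $\cL_V=-\sum X_v^2$, summed over a real orthonormal basis of $V$. It acts on forms coefficientwise.

\begin{lemma}\label{L2}
\begin{enumerate}
\item On $(0,q)$-forms, $\|D_s\|\les e^{-s\gamma}$.
\item Let $0<a\le1/s\le a'\le\infty$. Suppose that $|A|(v)\les a|v|^2$ on $V$, and that $|\mu_j|\ges a'$ for $j$ in a set $F$ of $n-\dim V$ indices. If $a'/a$ is large enough, then in every degree
\begin{align}
\|\cL_V^{1/2}D_su\|&\les s^{-1/2}\|u\|,\label{smooth}\\
\|D_su\|&\les s^{1/2}\|\cL_V^{1/2}u\|+\big((sa)^{1/2}+(sa')^{-1}\big)\|u\|.\label{cancel}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that $d$ vanishes on the spectral subspace $\Box<2\gamma$. Let $d=\dbar$, and let $u$ be a $(0,q)$-form in that subspace. Then $\Box_ju=0$ whenever $|\mu_j|\ge\gamma$. If $\mu_{q+1}<0$, every term of $u$ contains $d\bar z_1,\dots,d\bar z_{q+1}$, so $u=0$. If $\mu_{q+1}>0$, then $u$ is a multiple of $d\bar z_1\wedge\dots\wedge d\bar z_q$ and $d_ju=0$ for $j>q$, so $\dbar u=0$. The case $d=\dbar^*$ is symmetric.

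(2) Both $\|\bar L_ju\|^2$ and $\|\bar L_j^*u\|^2$ are at most $\langle\Box_ju,u\rangle+2|\mu_j|\|u\|^2$. Hence
\begin{equation}\label{Xv}
\|X_ve^{-s\Box}\|\les|v|s^{-1/2}+|A|(v)^{1/2}\qquad(v\in\C^n).
\end{equation}
Since $D_s=\sqrt2\,e^{-s\Box/2}D_{s/2}$, this gives \eqref{smooth}.

For \eqref{cancel}, split $d$ into the $d_j$, or their adjoints. An index $j\in F$ contributes at most $Ce^{-s|\mu_j|}\|u\|\les(sa')^{-1}\|u\|$.

Let $v_F$ denote the part of $v$ with indices in $F$. On $V$ we have $|v_F|^2\les(a/a')|v|^2$, so $V$ is a graph over the remaining coordinates. For $j\notin F$, the $j$-th coordinate vector can therefore be written as $v-v_F$ with
\[
v\in V,\qquad|v|\le2,\qquad|v_F|^2\les sa,\qquad|A|(v_F)\les a.
\]
Now commute $d_j$, or $d_j^*$, to the right of $e^{-s\Box}$. It is a combination of $X_v,X_{iv},X_{v_F},X_{iv_F}$ with constant matrix coefficients. The first two give the term $s^{1/2}\|\cL_V^{1/2}u\|$. By the adjoint of \eqref{Xv}, the last two give $(sa)^{1/2}\|u\|$.
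\end{proof}

\subsection{Pointwise estimates}
Let $g(x)=x\coth x$ and $b(x)=(1+e^{2x})^{-1}$. Put $G=s^{-1}g(sA)$ and $P=b(sA)$, with eigenvalues $G_j$ and $P_j$. Then
\[
G_j-\mu_j=2G_jP_j,\qquad G_j+\mu_j=2G_j(1-P_j).
\]
By Mehler's formula (see \cite{BRh}), $e^{-s\Box}$ has kernel $e^{2i\Iim\langle Az,z'\rangle}h_s(z-z')$, where
\begin{equation}\label{mehler}
h_s(z)=(2/\pi)^n\det G\;e^{-G(z)}\,\Gamma,\qquad
\Gamma\,d\bar z_J=\prod_{j\in J}P_j\prod_{j\notin J}(1-P_j)\,d\bar z_J.
\end{equation}
Identify $(0,1)$-forms with vectors. Then $\Gamma=\det(I-P)\,\Lambda\big(P(I-P)^{-1}\big)$, where $\Lambda$ denotes the induced map on the exterior algebra. By Jacobi's formula for the minors of an inverse, $\Gamma$ is a polynomial in the entries of $P$.

We have $\bar L_je^{-G(z)}=-2G_jP_jz_je^{-G(z)}$. So for $d=\dbar$, the kernel of $D_s$ is $e^{2i\Iim\langle Az,z'\rangle}k_s(A;z-z')$, with
\begin{equation}\label{ks}
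k_s(A;z)=-2s^{1/2}(2/\pi)^n\det G\;e^{-G(z)}\big(e(\xi)\Gamma+\Gamma e(\xi)\big),\qquad\xi=GP(I-P)z.
\end{equation}
Here $e(\xi)$ is exterior multiplication by $\xi$. Formula \eqref{ks} does not refer to the eigenvectors of $A$, so it makes sense for nearby complex matrices.

\begin{lemma}\label{stable}
There is $\eps_0=\eps_0(n)>0$ with the following property. Let $Q=|A|+s^{-1}I$. On the set of complex matrices $B$ with $\|Q^{-1/2}BQ^{-1/2}\|<\eps_0$, the function $k_s(A+B;z)$ is holomorphic in $B$, and
\[
|k_s(A+B;z)|\les\det Q\;e^{-Q(z)/8}.
\]
If such a $B$ is Hermitian, then $|A+B|+s^{-1}I\approx Q$.
\end{lemma}
\begin{proof}
By scaling we may take $s=1$. Let $\mathcal C$ be the boundary of the union of the discs $|\zeta-\mu_j|<(1+|\mu_j|)/4$. These discs lie in $\{3|\Iim\zeta|\le1+|\Rre\zeta|\}$. There the functions $b$ and $gb(1-b)$ are holomorphic and bounded, and $g$ is holomorphic with $|g|\les1+|\zeta|$. Also $\int_{\mathcal C}|d\zeta|/(1+|\zeta|)\les1$.

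For $\zeta\in\mathcal C$, the resolvent $R=(\zeta-A)^{-1}$ commutes with $Q$ and satisfies $\|QR\|\le4$ and $\|R\|\les(1+|\zeta|)^{-1}$. With $B'=Q^{-1/2}BQ^{-1/2}$,
\[
Y:=(\zeta-A-B)^{-1}-R=RQ^{1/2}B'(I-QRB')^{-1}Q^{1/2}R.
\]
Hence $\|Y\|\les\eps_0(1+|\zeta|)^{-1}$ and $\|Q^{-1/2}YQ^{-1/2}\|\les\eps_0(1+|\zeta|)^{-2}$. By continuity in $B$, the spectrum of $A+B$ stays inside $\mathcal C$.

Cauchy's formula now shows that $b(A+B)$ and $(gb(1-b))(A+B)$ are bounded, and that
\[
\|Q^{-1/2}(g(A+B)-g(A))Q^{-1/2}\|\les\eps_0.
\]
Since $\frac12(1+|x|)\le g(x)\le1+|x|$ on $\R$, the last assertion follows. For the perturbed quantities in \eqref{ks} we get $\Rre G(z)\ge Q(z)/4$, $|\det G|\les\det Q$, $\|\Gamma\|\les1$ and $|\xi|\les|z|\le Q(z)^{1/2}$. This proves the bound.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}: sufficiency}\label{s:suff}
Fix finitely many bases, consisting of unit vectors, and a constant $C$ as in Definition \ref{def}. Let $\mathcal N$ consist of the coordinate functions on $\R^m$ and the nonzero linear forms
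\[
\Rre\langle A_\lambda e_i,e_j\rangle,\qquad\Iim\langle A_\lambda e_i,e_j\rangle,
\]
where $(e_j)$ runs through these bases.

Let $\eps>0$ be small. On $\R\setminus\{0\}$ take a smooth partition $\sum\eta_j^3=1$, $\eta_j\geq0$, consisting of dilates and reflections of one function, with the endpoints of each support in ratio $1+\eps$. Let $\psi_k$ be the nonzero products $\prod_{\ell\in\mathcal N}\eta_{j_\ell}(\ell(\lambda))$. They have bounded overlap, and $\sum\psi_k^3=1$ almost everywhere. Choose $\lambda_k\in\supp\psi_k$ and put
\[
|\nu|_k=\max_{\ell\in\mathcal N}\frac{|\ell(\nu)|}{|\ell(\lambda_k)|}.
\]
Then $|\lambda-\lambda_k|_k\le\eps$ on $\supp\psi_k$, and $|\partial_\nu^N\psi_k|\les_N|\nu|_k^N$.

We also write $\psi_k$ for the corresponding Fourier multiplier in $t$. Apply the one-dimensional Mikhlin theorem to $\sum_j\pm\eta_j(\ell(\lambda))$ for each $\ell$, with independent signs. Khintchine's inequality gives
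\begin{equation}\label{LP}
\Big\|\Big(\sum_k|\psi_kf|^2\Big)^{1/2}\Big\|_p\les\|f\|_p,\qquad1<p<\infty.
\end{equation}
The same holds for $\psi_k^2$. By duality, $\chi_{\mathcal K}=\sum_{k\in\mathcal K}\psi_k^3$ is bounded on $L^p$ for every set $\mathcal K$ of indices.

From here on, $d$ and $D_s$ also denote the corresponding operators on $M$.

\begin{proposition}\label{key}
Let $\eps$ be small enough. Suppose that $|A_{\lambda_k}|+rI$ satisfies \eqref{diag} in one of the fixed bases whenever $k\in\mathcal K$ and $r>\gamma(\lambda_k)$. Then $\chi_{\mathcal K}\,d\,\Box_b^{-1/2}$ is bounded on $(0,q)$-forms in $L^p$, $1<p<\infty$.
\end{proposition}
\begin{proof}
We have $d\,\Box_b^{-1/2}=\pi^{-1/2}\int_0^\infty D_s\,ds/s$, strongly in $L^2$. Put
\[
T_{k,l}=\psi_k\int_{4^l}^{4^{l+1}}D_s\frac{ds}s.
\]
It suffices to bound $\sum\psi_kT_{k,l}\psi_k$ uniformly, where $k$ runs through a finite subset of $\mathcal K$ and $-L\le l<L$. Set
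\[
\rho_k=\gamma(\lambda_k)+4^{-L},\qquad Q_k=|A_{\lambda_k}|+\rho_kI.
\]
The argument has four steps.

\medskip\noindent\textbf{Step 1. The geometry is constant on $\supp\psi_k$.}
Let $r>\gamma(\lambda_k)$ and $Q=|A_{\lambda_k}|+rI$, and take a basis satisfying \eqref{diag}. We have $|\langle A_{\lambda_k}e_i,e_j\rangle|^2\le Q(e_i)Q(e_j)$. By the choice of $\mathcal N$, it follows that $|\langle A_\nu e_i,e_j\rangle|^2\les|\nu|_k^2Q(e_i)Q(e_j)$. Therefore
\begin{equation}\label{rel}
\|Q^{-1/2}A_\nu Q^{-1/2}\|\les|\nu|_k,\qquad\nu\in\R^m.
\end{equation}
For small $\eps$, Lemma \ref{stable} gives
\begin{equation}\label{const}
|A_\lambda|+rI\approx|A_{\lambda_k}|+rI,\qquad\lambda\in\supp\psi_k.
\end{equation}
Letting $r\downarrow\gamma(\lambda_k)$ in \eqref{rel} gives $\pm(A_\lambda-A_{\lambda_k})\le\frac14(|A_{\lambda_k}|+\gamma(\lambda_k)I)$. By the min-max principle, $\gamma(\lambda)\ge\gamma(\lambda_k)/2$ on $\supp\psi_k$.

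\medskip\noindent\textbf{Step 2. A maximal function bound.}
Let $\theta=\max(1,s\rho_k)$. We claim that
\begin{equation}\label{max}
|\psi_kD_sf|\les\theta^{C}\mathcal Mf,
\end{equation}
where $\mathcal M$ is independent of $k,s,L$ and bounded on $L^p(\ell^2)$ for $1<p<\infty$.

Put $Q=|A_{\lambda_k}|+\max(\rho_k,1/s)I$. By \eqref{const}, $\theta^{-1}Q\les|A_\lambda|+s^{-1}I\les Q$ on $\supp\psi_k$. Lemma \ref{stable}, \eqref{rel} and Cauchy's estimates give there
\[
|\partial_\nu^Nk_s(A_\lambda;z)|\les_N(\theta|\nu|_k)^N\det Q\;e^{-cQ(z)/\theta}.
\]
For $d=\dbar_b$, the operator $\psi_kD_s$ is right convolution with
\[
K(z,t)=(2\pi)^{-m}\int e^{i\lambda\cdot t}\psi_k(\lambda)k_s(A_\lambda;z)\,d\lambda.
\]
Let $|\cdot|_k^*$ be the norm dual to $|\cdot|_k$, and let $B_R=\{Q(z)\le R^2,\ |t|^*_k\le R^2\}$. Integration by parts yields
\[
|K(z,t)|\les_N\theta^{C_N}|B_1|^{-1}\big(1+Q(z)+|t|_k^*\big)^{-N}.
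\]
For $d=\dbar_b^*$ the kernel is $K(-z,-t)^*$ and satisfies the same bound. So it is enough to control averages over left translates of $B_R$.

By \eqref{diag}, the set $\{Q\le1\}$ is comparable to a box with edges along the vectors $e_j,ie_j$ of one of the fixed bases. The unit ball of $|\cdot|_k^*$ is the convex hull of the vectors $\pm\ell/|\ell(\lambda_k)|$. By Cramer's rule, it is comparable to the box spanned by the $m$ of these vectors with the largest determinant. Let $Y_1,\dots,Y_{2n+m}$ be the edge directions of the two boxes. Only finitely many such lists occur.

By \eqref{rel}, $|\Iim\Phi(z,z')|_k^*\les Q(z)^{1/2}Q(z')^{1/2}$. Hence $B_R$ is contained in the image of a box of comparable volume under the map
\[
x\mapsto\exp(x_1Y_1)\cdots\exp(x_{2n+m}Y_{2n+m}),
\]
which has constant Jacobian. The average of $|f|$ over a left translate of $B_R$ is therefore dominated by a composition of maximal functions along the one-parameter groups $\exp(xY_i)$. Each of these is bounded on $L^p(\ell^2)$, by the Fefferman--Stein inequality on its orbits. Summing over the finitely many lists gives $\mathcal M$ and proves \eqref{max}.

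\medskip\noindent\textbf{Step 3. Large times and transitional times.}
Consider a set of pairs $(k,l)$ with boundedly many $l$ for each $k$, and with $4^l\rho_k\le\theta$, where $\theta\ge1$. By \eqref{LP}, \eqref{max} and duality, the sum of $\psi_kT_{k,l}\psi_k$ over this set has norm $\les\theta^C$ on every $L^p$.

For the pairs with $4^j\le4^l\rho_k<4^{j+1}$, $j\geq0$, the $L^2$ norm is $\les\exp(-c4^j)$. This follows from Lemma \ref{L2}(1), because $s\gamma(\lambda)\ge(s\rho_k-1)/2$ on $\supp\psi_k$. Interpolating and summing in $j$ disposes of all pairs with $4^l\rho_k\ge1$.

Let $a_1\le\dots\le a_n$ be the eigenvalues of $Q_k$, and let $a_{n+1}=\infty$. Note that $\rho_k\le a_1\le2\rho_k$. Fix a large constant $C_0$. For each $k$, only boundedly many $l$ satisfy $C_0^{-1}\le4^la_r\le C_0$ for some $r$, so those pairs are handled as well. Every remaining pair satisfies
\begin{equation}\label{gap}
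C_0/a_{r+1}<4^l<1/(C_0a_r)\qquad\text{for some }r\in\{1,\dots,n\}.
\end{equation}

\medskip\noindent\textbf{Step 4. Times in a gap.}
Take a basis satisfying \eqref{diag} for $Q_k$. Let $V$ be spanned by the $r$ basis vectors on which $Q_k$ is smallest. By the min-max principle, $Q_k(v)\les a_r|v|^2$ on $V$. Only finitely many $V$ occur, so we may fix $r$ and $V$ and write $\cL=\cL_V$. By \eqref{const} and \eqref{gap}, Lemma \ref{L2}(2) applies on $\supp\psi_k$ with $a=a_r$ and $a'=a_{r+1}$.

Let $\sigma=\sigma(k,l)$ be the largest integer with
\[
4^\sigma\le\min\big(4^la_{r+1},\,(4^la_r)^{-1}\big).
\]
For each $k$, it takes each value at most twice. The coefficient of $\|u\|$ in \eqref{cancel} is $\les2^{-\sigma}$.

Put $\Delta_l=e^{-4^l\cL}-e^{-4^{l+1}\cL}$. Then $\Delta_l\ge0$ and $\sum\Delta_l\le I$ on $L^2$. Since $\cL$ generates a symmetric diffusion semigroup, Theorem \ref{stein} bounds $\sum\pm\Delta_l$ uniformly on $L^p$. Together with the proof of \eqref{LP}, this gives
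\[
\Big\|\Big(\sum_{k,l}|\psi_k\Delta_lf|^2\Big)^{1/2}\Big\|_p\les\|f\|_p.
\]
By \eqref{max} and duality, for all integers $\alpha,\beta$ and any set of the remaining pairs,
\begin{equation}\label{Uab}
\Big\|\sum_{(k,l)}\psi_k\Delta_{l+\beta}T_{k,l}\Delta_{l+\alpha}\psi_k\Big\|_{L^p\to L^p}\les1,\qquad1<p<\infty.
\end{equation}

We have $\Delta_{l}\les4^l\cL$ and $\cL\Delta_l\les4^{-l}$. So \eqref{smooth} and \eqref{cancel}, applied to $D_s$ and to its adjoint, give on $L^2$
\[
\|T_{k,l}\Delta_{l+\alpha}^{1/2}\|+\|\Delta_{l+\alpha}^{1/2}T_{k,l}\|\les2^{-|\alpha|}+2^{-\sigma}.
\]
Put
\[
\Theta=\sum_{-\sigma\le\alpha<\sigma}\Delta_{l+\alpha}=e^{-4^{l-\sigma}\cL}-e^{-4^{l+\sigma}\cL}.
\]
The same two estimates give $\|T_{k,l}-\Theta T_{k,l}\Theta\|\les2^{-\sigma}$.

Now write $T_{k,l}=\Theta T_{k,l}\Theta+(T_{k,l}-\Theta T_{k,l}\Theta)$ and sum the two parts separately.

The first parts add up to a sum over $\alpha,\beta$ of operators as in \eqref{Uab}, each involving only pairs with $\sigma\ge\max(|\alpha|,|\beta|)$. Use $\sum\Delta_l\le I$, the Cauchy--Schwarz inequality and the bounded overlap of the $\psi_k$. They show that such an operator has $L^2$ norm $\les2^{-\max(|\alpha|,|\beta|)}$. Interpolation with \eqref{Uab} makes the sum over $\alpha,\beta$ converge on $L^p$.

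Group the second parts by the value $j$ of $\sigma$. Each group has at most two terms for each $k$, so its $L^2$ norm is $\les2^{-j}$. By Step 3 and \eqref{Uab}, its norm on every $L^p$ is $\les(1+j)^2$. Interpolating and summing in $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of the positive statements]
For Theorem \ref{main2}, apply Proposition \ref{key} with $d=\dbar_b$ and with all indices $k$.

For Theorem \ref{main1}, let
\[
\mathcal K=\{k:|\mu_{q+1}(\lambda_k)|\ge|\mu_q(\lambda_k)|\},\qquad\chi=\chi_{\mathcal K}.
\]
Proposition \ref{key} applies to $\dbar_b$ on $\mathcal K$, and to $\dbar_b^*$ on the complement of $\mathcal K$. In both cases $\gamma(\lambda_k)=\kappa_q(\lambda_k)$. Thus
\[
R=\chi\dbar_b\Box_b^{-1/2},\qquad R'=(1-\chi)\dbar_b^*\Box_b^{-1/2}
\]
and their adjoints are bounded on every $L^p$. We have
\[
R^*R\,\Box_bu=\chi^2\dbar_b^*\dbar_bu,\qquad R'^*R'\,\Box_bu=(1-\chi)^2\dbar_b\dbar_b^*u.
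\]
The identity $(3-2\chi)\chi^2+(1+2\chi)(1-\chi)^2=1$ therefore gives
\[
\dbar_b^*\dbar_bu=\Big[(3-2\chi)R^*R+(1+2\chi)\big((1-\chi)^2-R'^*R'\big)\Big]\Box_bu.
\]
This proves \eqref{CZ}. If $\Box_b$ is injective, the two Hodge projections add up to $I$, and the operator in brackets is $\dbar_b^*\dbar_b\Box_b^{-1}$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}: necessity}\label{s:nec}
The families $\F_q$ and $\F_q'$ are semialgebraic cones. We first show that if such a family is not finitely diagonalizable, then its ellipsoids project onto thin plane sets with arbitrary prescribed slopes.

\begin{lemma}\label{alt}
Let $\F$ be a semialgebraic family of positive definite matrices that is not finitely diagonalizable. Let $\tau_1,\dots,\tau_N\in\R$ and $\eta>0$. Then there are real linear forms $x,y$ on $\C^n$ and matrices $Q_1,\dots,Q_N\in\F$ such that the ellipsoids $E_j=\{Q_j\le1\}$ satisfy
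\[
\sup_{E_j}|y-\tau_jx|<\eta\sup_{E_j}|x|,\qquad1\le j\le N.
\]
\end{lemma}
\begin{proof}
Let $X$ be the closure of $\{Q^{-1/2}/\|Q^{-1/2}\|:Q\in\F\}$. For $H=Q^{-1/2}/\|Q^{-1/2}\|$, the ellipsoid $\{Q\le1\}$ is a multiple of $H\mathbb B$, where $\mathbb B$ is the unit ball.

Parametrize $X$ by Theorem \ref{hironaka}, with $D=\det$. By compactness, the parameter manifold has a point such that the family $\{H(u)^{-2}:\det H(u)\ne0\}$ is not finitely diagonalizable on any neighborhood of it. In coordinates centered there,
\[
H(u)=\sum_\beta u^\beta H_\beta,
\]
and $\det H(u)$ is a monomial times a unit.

By the Hilbert basis theorem, the submodule of $\C[u]^n$ generated by the rows of all the $u^\beta H_\beta$ is finitely generated. So there is a finite set $\mathcal I$ of multi-indices such that the rows of each $H_\beta$ are spanned by the rows of the $H_\alpha$ with $\alpha\in\mathcal I$ and $\alpha\le\beta$. Since $\mathcal I$ has finitely many subsets,
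\begin{equation}\label{noeth}
|H_\beta\xi|\les\|H_\beta\|\sum_{\alpha\in\mathcal I,\ \alpha\le\beta}|H_\alpha\xi|\qquad\text{uniformly in }\beta.
\end{equation}
Put $S_u=(\sum_{\alpha\in\mathcal I}u^{2\alpha}H_\alpha^2)^{1/2}$. By \eqref{noeth}, $|H(u)\xi|\les|S_u\xi|$ for small $u$. In particular $S_u$ is invertible when $H(u)$ is.

Suppose that $\det H(u)\ges\det S_u$ for all small $u$ with $\det H(u)\ne0$. Then $H(u)^2\approx S_u^2$. The matrix $S_u^2$ is a sum of matrices $c_iw_iw_i^*$, with $c_i\ge0$ and with the $w_i$ in a fixed finite set. Choose $n$ of the vectors $c_i^{1/2}w_i$ with the largest determinant. By Cramer's rule, $S_u^2$ is comparable to the sum of those $n$ terms. Then $H(u)^{-2}$ satisfies \eqref{diag} in the basis formed by those $w_i$. This contradicts the choice of the point.

Hence there is a sequence $u\to0$ along which $\det H(u)\ne0$ and $\det H(u)/\det S_u\to0$. Write $\theta u$ for the coordinatewise product, and let
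\[
F_u(\theta)=H(\theta u)S_u^{-1}.
\]
By \eqref{noeth}, on bounded sets of $\theta$ this is a polynomial of degree at most $\max_{\mathcal I}|\alpha|$ with bounded coefficients, plus an error $O(|u|)$. Along a subsequence, $F_u$ converges to a polynomial $F(\theta)=\sum\theta^\beta F_\beta$.

Since $\det H$ is a monomial times a unit, $\det F\equiv0$. On the other hand, $\sum_{\alpha\in\mathcal I}|F_\alpha\xi|^2=|\xi|^2$ by the definition of $S_u$. So every $F(\theta)$ has a nonzero kernel, but these kernels have no nonzero vector in common.

Work on the open set of $\theta$ with positive coordinates where $F$ has maximal rank. There $\ker F(\theta)$ is a smooth bundle. It is not locally constant, because $F$ is a polynomial. Hence there are smooth curves $\theta(h)$ and $\xi(h)$ with
\[
F(\theta(h))\xi(h)=0,\qquad F(\theta(0))\xi'(0)\ne0.
\]
For small $h>0$, put
\[
x(z)=-\Rre\langle z,S_u^{-1}\xi'(0)\rangle,\qquad y(z)=h^{-1}\Rre\langle z,S_u^{-1}\xi(0)\rangle,\qquad E_j=H(\theta(h\tau_j)u)\mathbb B.
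\]
As $u\to0$ along the subsequence,
\begin{align*}
\sup_{E_j}|y-\tau_jx|&\longrightarrow h^{-1}\big|F(\theta(h\tau_j))\big(\xi(0)+h\tau_j\xi'(0)\big)\big|=O(h),\\
\sup_{E_j}|x|&\longrightarrow|F(\theta(h\tau_j))\xi'(0)|\ges1.
\end{align*}
Choose $h$ and then $u$. The required inequalities are strict and are unchanged when $E_j$ is dilated. They therefore persist when each $H(\theta(h\tau_j)u)\in X$ is replaced by a nearby matrix coming from $\F$.
\end{proof}

\begin{proof}[Proof of the negative statements]
Fix $p\ne2$. Assume either that \eqref{CZ} holds and $\F_q$ is not finitely diagonalizable (Case 1), or that the Riesz transform is bounded and $\F_q'$ is not finitely diagonalizable (Case 2). Boundedness of the Hodge projections implies \eqref{CZ}, so it needs no separate treatment. We reach a contradiction in three steps.

\medskip\noindent\textbf{Step 1. A vector-valued inequality on $\C^n$.}
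For each $\lambda$, choose unitary coordinates in which $A_\lambda$ is diagonal with increasing entries. Let $h^J_s$ be the entry of \eqref{mehler} belonging to $d\bar z_J$. We define a scalar kernel $T_\lambda(z,z')=e^{2i\Iim\langle A_\lambda z,z'\rangle}K_\lambda(z-z')$ for $z\ne z'$.

In Case 1, let $J=\{1,\dots,q-1,q+1\}$ and
\[
K_\lambda(z)=z_q\bar z_{q+1}\int_0^\infty G_qP_q\,G_{q+1}(1-P_{q+1})\,h_s^J(z)\,ds.
\]
Up to a constant, $T_\lambda$ is the entry of $\dbar_\lambda\dbar_\lambda^*\int_0^\infty e^{-s\Box_\lambda}ds$ from $d\bar z_J$ to $d\bar z_{\{1,\dots,q\}}$.

In Case 2, let $J=\{1,\dots,q\}$ and
\[
K_\lambda(z)=z_{q+1}\int_0^\infty s^{-1/2}G_{q+1}P_{q+1}\,h_s^J(z)\,ds.
\]
Up to a constant, $T_\lambda$ is the entry of $\dbar_\lambda\Box_\lambda^{-1/2}$ from $d\bar z_J$ to $d\bar z_{\{1,\dots,q+1\}}$. Both integrals converge for $z\neq 0$, because $G_j^2P_j(1-P_j)\les s^{-2}$.

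We claim that
\begin{equation}\label{vv}
\Big|\sum_i\langle T_{\lambda_i}f_i,g_i\rangle\Big|\les\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum|g_i|^2\Big)^{1/2}\Big\|_{p'}
\end{equation}
for any finite list of frequencies $\lambda_i$, repetitions allowed, and any $f_i,g_i\in C_c^\infty(\C^n)$ with $\supp f_i\cap\supp g_i=\emptyset$. The proof follows Meyer's lemma in \cite{Fe}. Fix a nonzero $\zeta\in C_c^\infty(\R^m)$.

In Case 1, inequality \eqref{CZ} extends to Schwartz forms. Apply it to $\sum\pm u_i(z)e^{i\lambda_i\cdot t}\zeta(\eps t)$, average over the signs, and let $\eps\to0$. Khintchine's inequality gives
\[
\Big\|\Big(\sum|\dbar_{\lambda_i}\dbar_{\lambda_i}^*u_i|^2\Big)^{1/2}\Big\|_p\les\Big\|\Big(\sum|\Box_{\lambda_i}u_i|^2\Big)^{1/2}\Big\|_p.
\]
Take $u_i=\int_0^Se^{-s\Box_{\lambda_i}}(f_i\,d\bar z_J)\,ds$, so that $\Box_{\lambda_i}u_i=(I-e^{-S\Box_{\lambda_i}})(f_i\,d\bar z_J)$. We have $\|h^J_S\|_1\le2^n$. Also $\|h_S^J\|_\infty\to0$ as $S\to\infty$: if $\mu_q\le0$ then $G_q(1-P_q)\to0$, and otherwise $G_{q+1}P_{q+1}\to0$. Hence $\Box_{\lambda_i}u_i\to f_i\,d\bar z_J$ in $L^p$, and \eqref{vv} follows.

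In Case 2, the function $\lambda\mapsto\langle\dbar_\lambda\Box_\lambda^{-1/2}f,g\rangle$ is continuous for test forms $f,g$. Indeed, $|\langle D_sf,g\rangle|\les\min(s^{1/2},s^{-1/2})$ locally uniformly in $\lambda$, where the bound for large $s$ comes from \eqref{ks}. Now test the Riesz transform on the two sums $\sum\pm f_ie^{i\lambda_i\cdot t}\zeta(\eps t)$ and $\sum\pm g_ie^{i\lambda_i\cdot t}\zeta(\eps t)$, with the same signs and with the appropriate constant forms attached. Averaging over the signs and letting $\eps\to0$ gives \eqref{vv}.

\medskip\noindent\textbf{Step 2. $T_\lambda$ is not local at the scale of the ellipsoid.}
Let $Q=|A_\lambda|+rI$ belong to the family. Put $E=\{Q\le1\}$ and $Z_j=(|\mu_j|+r)^{1/2}z_j$. For $1/r\le s\le2/r$ we have $G_j\approx|\mu_j|+r$. For these $s$, every factor $P_j$ or $1-P_j$ occurring in $K_\lambda$ is bounded below, because the $\mu_j$ increase and $r$ exceeds $\kappa_q$ in Case 1 and $|\mu_{q+1}|$ in Case 2. The integrands are positive. Hence, on $2E\setminus\{0\}$, the kernel $K_\lambda$ equals $Z_q\bar Z_{q+1}$ in Case 1, or $Z_{q+1}$ in Case 2, times a positive function that is $\ges|E|^{-1}$.

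Given a nonzero real linear form $x$, choose $v\in E$ with
\[
x(v)\ge\tfrac12\sup_Ex,\qquad|Z_j(v)|\ge1/(4\sqrt n)\quad\text{for all }j.
\]
Fix $\delta=\delta(n)\le1/20$ small. For $z\in\pm v+\delta E$ and $z'\in\delta E$, the kernel $T_\lambda(z,z')$ has modulus $\ges|E|^{-1}$, and its argument varies by less than $1$.

The unitary maps $f\mapsto e^{2i\Iim\langle A_\lambda z,a\rangle}f(z-a)$ commute with $T_\lambda$. So for every $a\in\C^n$ and either sign there are smooth functions $f,g$ with
\begin{equation}\label{low}
|f|\le1_{a+\delta E},\qquad|g|\le1_{a\pm v+\delta E},\qquad\Rre\langle T_\lambda f,g\rangle\ges|E|.
\end{equation}

\medskip\noindent\textbf{Step 3. The Besicovitch configuration.}
Given $\eps>0$, take the rectangles $R_1,\dots,R_N$ and directions $\omega_j$ of Theorem \ref{besi}. After a rotation, each $\omega_j$ has a finite slope $\tau_j$. Apply Lemma \ref{alt} with $\eta\le1/(100N)$. By including two further slopes and decreasing $\eta$, we may assume that $\Pi=(x,y):\C^n\to\R^2$ is onto.

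Choose $v_j\in E_j$ as in Step 2. Since the family is a cone, we may dilate $E_j$, and change the sign of $v_j$, so that $x(v_j)$ is the first coordinate of $2\omega_j$. Then $\Pi(E_j)$ lies within $4\eta$ of the segment $[-4,4]\omega_j$, and $|\Pi(v_j)-2\omega_j|\le4\eta$. Let $R_j'$ be concentric with $R_j$, with half its side lengths. If $\Pi(a)\in R_j'$, then
\[
\Pi(a+\delta E_j)\subset R_j,\qquad\Pi(a+v_j+\delta E_j)\subset R_j+2\omega_j.
\]

Let $a''$ denote the orthogonal projection of $a$ onto $\ker\Pi$, and let $\Lambda$ be very large. For $U\subset\R^2$, the cylinder $\{\Pi(a)\in U,\ |a''|\le\Lambda\}$ has volume $W|U|$, with $W$ independent of $U$. Choose a maximal disjoint family of sets $a+\delta E_j$ with centers in the cylinder over $R_j'$, and let $\Omega_j$ be their union. The doubled sets cover that cylinder, so $|\Omega_j|\ges W/N$. Therefore
\[
\Sigma:=\sum|\Omega_j|\ges W,\qquad\Big|\bigcup\Omega_j\Big|\les\eps W,
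\]
and the sets $\Omega_j+v_j$ are pairwise disjoint.

Suppose $p<2$. Insert in \eqref{vv} the pair of functions from \eqref{low} for each of the chosen translates. H\"older's inequality gives
\[
\Sigma\les\Big\|\Big(\sum1_{\Omega_j}\Big)^{1/2}\Big\|_p\,\Sigma^{1/p'}\les\Sigma^{1/2}(\eps W)^{1/p-1/2}\,\Sigma^{1/p'}.
\]
Thus $1\les\eps^{1/p-1/2}$, which is false for small $\eps$. For $p>2$, use \eqref{low} with the minus sign, so that the $f_i$ are supported in $\Omega_j+v_j$ and the $g_i$ in $\Omega_j$. The same computation then applies with $p$ and $p'$ exchanged.
\end{proof}

\section{Proof of Theorems \ref{examples} and \ref{curved}}\label{s:ex}
\begin{proof}[Proof of Theorem \ref{examples}]
(1) The diagonal case is immediate. Suppose that $\kappa_q(\lambda)\ne0$ whenever $A_\lambda\ne0$. By compactness, $\|A_\lambda\|\les\kappa_q(\lambda)$. So every member of $\F_q$ is comparable to a multiple of $I$, and one basis suffices.

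For $n=2$ we have $\kappa_1(\lambda)=\|A_\lambda\|$. In general, the Hermitian matrices of corank at least two form a cone of real codimension four. A generic linear image of $\R^m$ with $m\le4$ meets this cone only at $0$.

(2) Suppose that $\F_q$ is finitely diagonalizable and that $\kappa_q(\lambda)=0$. Let $r\to0$ in \eqref{diag}, along a sequence that uses a single basis. We find that $\ker A_\lambda$ is spanned by vectors of that basis. So only finitely many kernels occur.

Now let $n\ge3$ and $m\geq6$. Let $A_0$ be diagonal, with increasing entries of which exactly the $q$-th and $(q+1)$-st vanish. Fix $j\notin\{q,q+1\}$. Choose $\Phi$ so that the forms $A_\lambda$ include $A_0$, the four-dimensional space of Hermitian forms in $(z_q,z_{q+1})$, and $\Rre z_q\bar z_j$.

At a point where $A_\lambda=A_0$, the map $\lambda\mapsto A_\lambda$ is then transversal to the manifold of matrices of corank two. The preimage of this manifold contains a curve on which
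\[
A_\lambda=A_0+2s\Rre z_q\bar z_j+s^2\mu_j^{-1}|z_q|^2,
\]
where $\mu_j$ is the $j$-th entry of $A_0$. Along this curve $\kappa_q=0$, and the kernel has nonzero derivative. By the implicit function theorem, such a curve persists under small perturbations of $\Phi$.

(3) On $\C^3$ let
\[
\Psi(z)=\big(2\Rre z_2\bar z_3,\ |z_2|^2+2\Rre z_1\bar z_3\big).
\]
Let $M\subset\C^3\times\C^3\times\C^2$ be given by $\Iim w=\Psi(z)+\Psi(z')$. Every eigenvalue of $A_\lambda$ has even multiplicity, so $\mu_3=\mu_4$ and $\Box_b$ is injective in degree $3$. For $\lambda=(1,s)$, the matrix $A_\lambda$ consists of two copies of
\[
A(s)=\begin{pmatrix}0&0&s\\0&s&1\\s&1&0\end{pmatrix},\qquad\det A(s)=-s^3.
\]
In particular $M$ is Levi nondegenerate.

For small $s>0$, two eigenvalues of $A(s)$ are close to $\pm1$. Hence $\kappa_3\approx s^3$. The matrix $Q=|A_\lambda|+2\kappa_3I\in\F_3$ has two eigenvalues comparable to $s^3$ and four comparable to $1$. The vector $v=(1,-s,s^2)$ satisfies $A(s)v=(s^3,0,0)$, so $Q\les s^3$ at $(v,0)$ and at $(0,v)$.

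Suppose that \eqref{diag} held in one basis along a sequence $s\to0$. Along a subsequence, we would have $Q(z)\ges\operatorname{dist}(z,V)^2$ for a fixed complex $2$-plane $V$. Then $(v,0)$ and $(0,v)$ would lie within $O(s^{3/2})$ of $V$. In the limit, $V$ is the plane of the coordinates $z_1,z_1'$. But $(v,0)$ is at distance at least $s$ from that plane. So $\F_3$ is not finitely diagonalizable, and Theorem \ref{main1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
Choose holomorphic coordinates centered at $x$ in which $M$ is given by
\[
\Iim w=\Phi(z,z)+O(|(z,t)|^3),\qquad t=\Rre w,
\]
and in which the $d\bar z_j$ are orthonormal at $x$; see \cite{Bo}. Then $\dbar_b=\sum d\bar z_j\wedge\bar L_j$, with
\[
\bar L_j=\partial_{\bar z_j}-\big(i\Phi(z,e_j)+O(|z|^2+|t|)\big)\cdot\nabla_t.
\]
Pull back by the anisotropic dilation $(z,t)\mapsto(\delta z,\delta^2t)$. As $\delta\to0$, the fields $\delta\bar L_j$ converge in $C^\infty_{\rm loc}$ to the CR fields of the quadric defined by $\Phi$. The coefficients of the metric, and the normalized density of the volume form, converge to constants.

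Apply the assumed estimate to $u(z/\delta,t/\delta^2)$, where $u$ is a compactly supported smooth form. The term $\|u\|_p$ acquires the relative factor $\delta^2$. In the limit we obtain $\|\dbar_b\dbar_b^*u\|_p\les\|\Box_bu\|_p$ on the quadric, and this is equivalent to \eqref{CZ}. Theorem \ref{main1} gives the conclusion.
\end{proof}

\section{Appendix}
\begin{theorem}[{Stein \cite[Chapter IV]{St70}}]\label{stein}
Let $e^{-s\cL}$ be a symmetric diffusion semigroup, that is, self-adjoint on $L^2$, contractive on every $L^p$, positivity preserving, and fixing the constants. Let $a$ be measurable with $|a|\le1$. Then $\int_0^\infty a(s)\,\cL e^{-s\cL}\,ds$ is bounded on $L^p$ for $1<p<\infty$, with a bound depending only on $p$.
\end{theorem}

\begin{theorem}[{Hironaka; see \cite[Theorem 0.1 and Section 4]{BM}}]\label{hironaka}
Let $X$ be a compact semialgebraic set and $D$ a real polynomial. There are a compact real analytic manifold $Y$ and an analytic map $H:Y\to X$ whose image contains $X\cap\{D\ne0\}$, such that near each point of $Y$, in suitable coordinates, $D\circ H$ is a monomial times a nonvanishing analytic function.
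\end{theorem}

\begin{theorem}[{Besicovitch; see \cite[Chapter X, Theorem 1]{St93}}]\label{besi}
For every $\eps>0$ there are $N$ and rectangles $R_1,\dots,R_N\subset\R^2$ with sides $1$ and $1/N$ such that $|\bigcup R_j|<\eps$, while the translates $R_j+2\omega_j$ are pairwise disjoint. Here $\omega_j$ is a unit vector along the long side of $R_j$.
\end{theorem}

\end{document}
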